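\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ini}{in}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\wk}{\widetilde k}
\newcommand{\one}{\mathbf 1}
\numberwithin{equation}{section}

\begin{document}

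\title{The weak form of Greenberg's generalised conjecture for CM fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the unramified Iwasawa module $X$ of the compositum of all $\Z_p$-extensions of a CM field of degree $2d\geq 8$. We show that $X$ has a non-zero pseudo-null submodule, as the weak form of Greenberg's generalised conjecture predicts, when the local degrees at $p$ of the real subfield are at most $d-2$. This is unconditional (a) for all ordinary primes and (b) when sufficiently many $p$-adic places are non-split; the remaining primes require Leopoldt's conjecture. We also obtain new cases of the full conjecture.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $p$ be a prime, $k$ a number field, and $\wk$ the compositum of all $\Z_p$-extensions of $k$. Put $\Gamma=\Gal(\wk/k)$ and $\Lambda=\Z_p[[\Gamma]]$. Let $L$ be the maximal unramified abelian pro-$p$ extension of $\wk$, and $X=\Gal(L/\wk)$. Greenberg proved in \cite{Gre73} that $X$ is a finitely generated torsion $\Lambda$-module, so that it has a characteristic power series $f\neq 0$. His generalised conjecture \cite[Conjecture 3.5]{Gre01} asserts that $X$ is pseudo-null, that is, that $f$ is a unit.

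Minardi \cite{Min86} proved this for imaginary quadratic fields of class number prime to $p$. Following work of Itoh \cite{Ito11} on quartic fields, Fujii \cite{Fuj17} extended this result to CM fields in which an odd prime $p$ splits completely. He assumes in addition that the real subfield satisfies Leopoldt's conjecture and has trivial cyclotomic Iwasawa invariants. For $\Q(\mu_p)$, see \cite{McC01,Sha08}. All these results require some class group or Iwasawa module to be small. In the absence of such a condition, even the following consequence of Greenberg's conjecture is open.

\begin{conj}[the weak form of Greenberg's generalised conjecture]\label{conj_weak}
If $X\neq 0$, then $X$ has a non-zero pseudo-null submodule.
\end{conj}

This statement appears in \cite{Win}, and for totally real fields in \cite{NQD06}. We follow the formulation of \cite[Conjecture 1.5]{Yan26}.

\subsection{Earlier work on the weak conjecture}
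For imaginary quadratic $k$ and odd split $p$, Fujii \cite{Fuj14} characterised the existence of a non-zero pseudo-null submodule in terms of restricted ramification, and Murakami \cite{Mur23} derived a sufficient condition from this. When $p$ splits completely, Conjecture~\ref{conj_weak} implies Ozaki's non-freeness conjecture, by \cite{Fuj11}. For such $p$ and totally imaginary $k$ of degree at least $8$, one knows that $X\neq0$; cf.\ \cite[Lemma 3.9]{Fuj22} and \cite[Remark 1.3]{Yan26}. Yanagisawa \cite{Yan26} has recently examined the consequences of Conjecture~\ref{conj_weak} for CM fields, and its relation to the full conjecture for certain quartic fields. In these works, the weak conjecture is either assumed or verified under a numerical condition.

\subsection{This paper}
We prove Conjecture~\ref{conj_weak} for CM fields under conditions on the decomposition of $p$ (and in one case Leopoldt's conjecture), with no hypothesis on class groups or Iwasawa invariants. The prime $p$ may ramify, and it may equal $2$.

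\subsection{The setting}\label{subsec_setting}
From now on, $k$ is a CM field with complex conjugation $c$ and maximal real subfield $F$, and $d=[F:\Q]$. The letters $v$ and $w$ denote places above $p$ of $F$ and of $k$, respectively, and $d_v=[F_v:\Q_p]$. We call $v$, and any $w\mid v$, \emph{split} if $v$ splits in $k$. Throughout the paper, we assume that
\begin{center}
$d\geq 4$, and $F$ has at least two places above $p$.
\end{center}

\subsubsection{} We shall consider the following hypotheses.
\begin{itemize}
\item[(\textbf{Ord})] Every $v$ is split.
\item[(\textbf{NS})] There is a place $v_0$ such that $\sum (d_v+1)>d$, where the sum is over the non-split $v\neq v_0$.
\item[(\textbf{Leo})] Leopoldt's conjecture holds for $F$ and $p$.
\end{itemize}

\subsection{An overview}

\subsubsection{The weak conjecture} Our main result is proved in \S\ref{subsec_weak}.

\begin{theorem}\label{thm_weak}
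Suppose that $d_v\leq d-2$ for every $v$, and that one of \textup{(\textbf{Ord})}, \textup{(\textbf{NS})}, \textup{(\textbf{Leo})} holds. Then $X$ contains a non-zero pseudo-null submodule that is torsion-free over $\Z_p$.
\end{theorem}

When $F/\Q$ is Galois, the condition on the $d_v$ follows from our running assumptions. Hypothesis (\textbf{Leo}) holds when $F/\Q$ is abelian, by \cite{Bru67}.

\subsubsection{Non-vanishing}
Theorem~\ref{thm_weak} rests on the fact that $X$ is pseudo-null locally at the trivial character, and at many other characters of finite order (cf.\ Theorem~\ref{thm_adm}).

\begin{theorem}\label{thm_triv}
If \textup{(\textbf{Ord})} or \textup{(\textbf{Leo})} holds, then $f(\one)\neq0$.
\end{theorem}

\subsubsection{The full conjecture}
In \S\ref{subsec_full}, we extend the theorem of \cite{Fuj17} to ordinary primes in our setting, and replace both of its hypotheses on $F$ by a condition on a single unit at a single place.

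\begin{theorem}\label{thm_full}
Assume \textup{(\textbf{Ord})}, and that $p$ is odd and prime to the class number of $k$. Suppose that some unit of $k$ does not lie in $\mu(k_w)\cdot(k_w^\times)^p$ for some $w$. Then $X$ is pseudo-null.
\end{theorem}

\begin{remark}
We do not prove Conjecture~\ref{conj_weak} in general. Theorem~\ref{thm_weak} leaves out non-CM fields, CM fields of degree at most $6$, and primes for which some $d_v\geq d-1$. A proof of Leopoldt's conjecture has been announced by OpenAI, as reported in \cite[\S2, footnote 1]{Ana26}. We have not examined it, and we retain (\textbf{Leo}) as a hypothesis. Granting it, Theorem~\ref{thm_weak} applies to every $p$ with $\max d_v\leq d-2$. \hfill$\blacksquare$
\end{remark}

\subsection{Degeneration of local conditions}
Suppose that $f$ vanishes at a character $\chi$ of finite order. Along a curve through $\chi$ in the zero locus of $f$, there is a non-zero, locally trivial cohomology class. Its limit at $\chi$ lies in a Selmer group whose local conditions are lines determined by the curve. To first order, this is the inclusion of tangent cones in resonance varieties, familiar from Green--Lazarsfeld \cite{GL87} and Libgober \cite{Lib02}.

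First-order information does not suffice here, since the tangent vector may vanish on some decomposition groups. Our key observation (Proposition~\ref{prop_deg}) is a dichotomy. Either the lines at those places can be prescribed, or $f$ vanishes on an entire translated subtorus. The first alternative is ruled out by $p$-adic transcendence, applied to isotypic parts of unit groups as in \cite{Bru67,EKW84,Roy92}. The second produces another zero of finite order, at which fewer $p$-adic places split completely, and we conclude by descent.

\section{Characters of $\Gamma$ and $p$-adic logarithms}

\subsection{Transcendence}
We fix $\Qb\subset C:=\Qb_p$. Continuous cohomology with coefficients in $C$ means the limit over finite extensions of $\Q_p$. We extend Iwasawa's logarithm to a $\Qb$-linear map $\log\colon \Qb\otimes_\Z\Qb^\times\to C$, and denote its image by $\mathcal L$.

\begin{theorem}[Baker--Brumer, Roy]\label{thm_tr}\leavevmode
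\begin{enumerate}
\item[i)] The kernel of $\log$ is $\Qb\otimes p$.
\item[ii)] An $l\times 2$ matrix over $\mathcal L$ with $l\geq3$, whose rows are $\Qb$-linearly independent and whose columns are $\Qb$-linearly independent, has rank $2$.
\item[iii)] Let $M$ be an $l\times m$ matrix over $\mathcal L$ such that ${}^tsMn\neq0$ for all non-zero $s\in\Qb^{\,l}$ and $n\in\Qb^{\,m}$. Then $M$ has rank at least $lm/(l+m)$.
\end{enumerate}
\end{theorem}

Part (i) is the theorem of \cite{Bru67}. Parts (ii) and (iii) follow from \cite[Theorem 4 and its corollaries]{Roy92}. The former is the strong six exponentials theorem, and the latter extends a theorem of Waldschmidt \cite{Wal81}.

\subsection{Additive characters}
Let $\Sigma=\Hom(k,\Qb)$. We write $\tau\mid w$ if $\tau\in\Sigma$ induces $w$. Through local class field theory, a continuous homomorphism $b\colon G_{k_w}\to C$ takes the form
\[
z\longmapsto \sum_{\tau\mid w}x_\tau(b)\log\tau(z)+y_w(b)\ord_w(z)\,,\qquad z\in k_w^\times\,.
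\]
It is unramified if and only if all the $x_\tau(b)$ vanish.

\subsubsection{}
Put $W=\Hom_{\rm cont}(\Gamma,C)$. Let $\Gamma_w\subset\Gamma$ be the decomposition group at $w$, and let $a_w$ be the restriction of $a\in W$ to $\Gamma_w$. By global class field theory, $a\mapsto(x_\tau(a))_\tau$ identifies $W$ with the space of $x\in C^\Sigma$ such that $\sum x_\tau\log\tau(u)=0$ for all units $u$ of $k$. Moreover,
\begin{equation}\label{eqn_rec}
\sum_\tau x_\tau(a)\log\tau(z)+\sum_w y_w(a)\ord_w(z)=0\qquad\text{for } z\in\cO_k[1/p]^\times .
\end{equation}
The action of $c$ satisfies $x_\tau(a^c)=x_{\tau c}(a)$, and we write $a=a^++a^-$ according to the decomposition $W=W^+\oplus W^-$.

Let $\kappa\in W^+$ be the element with all $x_\tau$ equal to $1$; by \eqref{eqn_rec}, all the $y_w(\kappa)$ vanish. Let $\alpha_\tau\in W^-$ be the element with $x_\tau=1$, $x_{\tau c}=-1$ and no other non-zero $x$-coordinate. It exists because $u/u^c$ is a root of unity for every unit $u$. The $\alpha_\tau$ span $W^-$, so $\dim W^-=d$. We have $\dim W^+=1+\delta$, where $\delta$ is the Leopoldt defect of $F$.

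For each $v$, we fix an embedding $\tau_v\in\Sigma$ that induces $v$ on $F$, and put $\alpha_v=\alpha_{\tau_v}$.

\begin{lemma}\label{lemma_basic}\leavevmode
\begin{enumerate}
\item[i)] For every $\tau$, we have $y_w(\alpha_\tau)\neq0$ if $w$ is split, and $y_w(\alpha_\tau)=0$ otherwise.
\item[ii)] Let $v_1\neq v_2$. If $b\in W^+$ and $x_\tau(b)=0$ for all $\tau\notin\{\tau_{v_1},\tau_{v_1}c,\tau_{v_2},\tau_{v_2}c\}$, then $b=0$. In particular, $\delta\leq d-3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\pi$ generate a positive power $w^h$. By \eqref{eqn_rec}, $h\,y_w(\alpha_\tau)=-\log\tau(\pi/\pi^c)$. All complex absolute values of $\pi/\pi^c$ equal $1$, so its logarithm vanishes if and only if it is a root of unity. This happens if and only if $w=w^c$, which proves (i).

Let $u_1,\dots,u_{d-1}$ be independent units of $F$, and consider the $(d-1)\times2$ matrix $(\log\tau_{v_j}(u_i))$. Its rows are $\Qb$-linearly independent by Theorem~\ref{thm_tr}(i). By the same result, a $\Qb$-linear relation between its columns would give a linear relation between two archimedean logarithms on the units of $F$. As $d\geq3$, this contradicts Dirichlet's theorem. The matrix therefore has rank $2$, so $b=0$. It follows that $\dim W^+\leq d-2$.
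\end{proof}

We shall repeatedly use two consequences of (i). First, for $w\nmid v$, the character $(\alpha_v)_w$ is non-zero and unramified if $w$ is split, and zero otherwise. Second,
\begin{equation}\label{eqn_inj}
\text{if $w\mid v_1$ is split and $v_2\neq v_1$, then $a\mapsto a_w$ is injective on $\langle\alpha_{v_1},\alpha_{v_2}\rangle$.}
\end{equation}

\subsection{Characters of finite order}
For a character $\chi\colon\Gamma\to\Qb^\times$ of finite order, we put
\[
T(\chi)=\{w:\ \chi(\Gamma_w)=1\}\,.
\]
For a set $Z$ of $p$-adic places of $k$, let $\Gamma^Z$ be the largest torsion-free quotient of $\Gamma$ in which $\Gamma_w$ dies for all $w\in Z$. Put $W_Z=\Hom_{\rm cont}(\Gamma^Z,C)\subset W$.

\subsubsection{}
Let $k'\subset\Qb$ be the Galois closure of $k$. For $g\in G_{k'}$ and $\tau\in\Sigma$, we extend $\tau$ to $\wk$ and set $g^\tau=\tau^{-1}g\tau\in\Gamma$. This does not depend on the extension.

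\begin{definition}
A character of $\Gamma$, additive or multiplicative, is \emph{primitive} if its composites with the $2d$ maps $g\mapsto g^\tau$ are pairwise distinct. A character $\chi$ of finite order is \emph{admissible} if
\begin{itemize}
\item some place $v_0$ lies below no element of $T(\chi)$, and
\item either $\chi$ is primitive, or (\textbf{Ord}) holds and $\chi\neq\chi^c$.
\end{itemize}
Note that $\chi\neq\chi^c$ in both cases. \hfill$\blacksquare$
\end{definition}

\begin{lemma}\label{lemma_prim}
Each $\alpha_v$ is primitive. If $v_1$ is split and $v_2$ is not, then every non-zero $a\in\langle\alpha_{v_1},\alpha_{v_2}\rangle$ is primitive.
\end{lemma}

\begin{proof}
For $a\in W$, write $\tau\sim\tau'$ if $x_{\rho\tau}(a)=x_{\rho\tau'}(a)$ for all $\rho\in\Gal(k'/\Q)$. The numbers $x_{\rho\tau}(a)$ are the $x$-coordinates of the character $g\mapsto a(g^\tau)$ of $G_{k'}$, so it suffices to show that the classes of $\sim$ are singletons. This relation is $G_\Q$-stable. Its classes are therefore the fibres of restriction to a subfield $k_0\subset k$, and $x_\tau(a)$ is constant on each of them.

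If $a$ is a non-zero multiple of some $\alpha_v$, the class of $\tau_v$ is a singleton and we are done. Otherwise the class of $\tau_{v_1}$ can contain only one further element, which is $\tau_{v_2}$ or $\tau_{v_2}c$. If it does, then $[k:k_0]=2$ and an automorphism of $k$ carries $v_2$ to $v_1$. This is impossible, since automorphisms of $k$ commute with $c$.
\end{proof}

\begin{lemma}\label{lemma_twist}
Let $\chi$ have finite order, let $a\in W$, and put $Z=\{w\in T(\chi):a_w=0\}$. There is a character $\psi$ of $\Gamma^Z$ of finite order with the following properties:
\begin{enumerate}
\item[i)] $T(\chi\psi)=Z$;
\item[ii)] $\chi\psi$ is primitive if $\chi$ or $a$ is;
\item[iii)] $\chi\psi\neq(\chi\psi)^c$ if $\chi\neq\chi^c$ or $a\neq a^c$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $Z\subset T(\chi\psi)$ for every $\psi$. All other requirements follow from finitely many conditions $\chi\psi(\gamma_i)\neq1$, where each $\gamma_i\in\Gamma$ satisfies $\chi(\gamma_i)\neq1$ or $a(\gamma_i)\neq0$. If $\gamma_i$ dies in $\Gamma^Z$, then $a(\gamma_i)=0$, and the condition holds for every $\psi$. Choose $\phi\colon\Gamma^Z\to\Z_p$ non-zero on all the remaining $\gamma_i$. Then $\psi=\zeta^\phi$ works for any root of unity $\zeta$ of sufficiently large $p$-power order.
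\end{proof}

\subsection{Selmer groups}
Put $\cG=\Gal(L/k)$. For each $w$, we fix a place of $L$ above it, with decomposition group $\cG_w$. The completion of $L$ there lies in the compositum of $\wk_w$ and the maximal unramified extension of $k_w$. Hence \emph{$\cG_w$ is abelian}.

Let $\chi$ have finite order and let $b\in H^1(\cG,C(\chi))$. The restriction $b_w$ of $b$ to $\cG_w$ vanishes if $w\notin T(\chi)$, and it is a homomorphism if $w\in T(\chi)$. We define $x(b)\in C^\Sigma$ by taking the coordinates $x_\tau(b_w)$ for $\tau\mid w\in T(\chi)$, and zero elsewhere. Given lines $\ell_w\subset\Hom_{\rm cont}(\cG_w,C)$ for $w\in T(\chi)$, we set
\[
\Sel(\chi,\ell)=\{b\in H^1(\cG,C(\chi)):\ b_w\in\ell_w\text{ for all }w\in T(\chi)\}\,.
\]
Note that $H^1(\cG,C)=W$.

\subsubsection{}\label{subsubsec_cft}
Suppose that $\chi\neq\one$. Let $K/k$ be the cyclic extension that $\chi$ cuts out, with Galois group $\Delta$. We extend each $\tau\mid w$ to an embedding $\tilde\tau$ of $K$ that induces the chosen place $\tilde w$. For $B\subset T(\chi)$, let $U_B$ be the $\chi$-eigenspace of $\Qb\otimes\cO_{K,B}^\times$, where $\cO_{K,B}^\times$ consists of the elements that are units away from the places above $B$. These places split completely in $K/k$, as do the archimedean ones. Dirichlet's theorem therefore gives
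\[
\dim_{\Qb}U_B=d+|B|\,.
\]

Consider the continuous homomorphisms $\beta\colon G_K\to C$ that are unramified outside $T(\chi)$ and satisfy $\beta(\sigma g\sigma^{-1})=\chi(\sigma)\beta(g)$. Such a $\beta$ has coordinates $x_\tau$, $y_w$ at the places $\tilde w$, for $w\in T(\chi)$. By class field theory, $\beta\mapsto(x_\tau)$ is a bijection onto the vectors supported above $T(\chi)$ that satisfy
\begin{equation}\label{eqn_rec_chi}
\sum_\tau x_\tau\log\tilde\tau(u)=0
\end{equation}
for all $u\in U_\emptyset$. If $y_w=0$ for all $w\in B$, the reciprocity law gives \eqref{eqn_rec_chi} for all $u\in U_B$. This applies to the restriction to $G_K$ of any $b\in H^1(\cG,C(\chi))$, and this restriction determines $b$.

\begin{proposition}\label{prop_rank}
Suppose that $\chi\neq\chi^c$. Let $\cN\subset\Qb^{\,\Sigma}$ be a subspace of dimension $m$, let $B\subset T(\chi)$, and put
\[
S=\{b\in H^1(\cG,C(\chi)):\ x(b)\in\cN\otimes C,\ \ y_w(b_w)=0\text{ for }w\in B\}\,.
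\]
\begin{enumerate}
\item[i)] If $m\leq2$, then $S=0$.
\item[ii)] If $\chi$ is primitive and $0<m<d+|B|$, then $\dim S<m/2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\langle u,n\rangle=\sum_\tau n_\tau\log\tilde\tau(u)\in\mathcal L$. By \S\ref{subsubsec_cft}, $S$ embeds in the kernel of the matrix of this pairing on $U_B\times\cN$.

(i) We may assume that $m=2$ and $B=\emptyset$. The $d$ rows of the matrix need not be independent a priori, so we first check that each non-zero $n\in\Qb^{\,\Sigma}$ pairs non-trivially with $U_\emptyset$. If it did not, define $\tilde n_{\tilde\tau\sigma}=\chi(\sigma)^{-1}n_\tau$ for $\sigma\in\Delta$. By Theorem~\ref{thm_tr}(i), $\sum_\rho\tilde n_\rho\otimes\rho(\varepsilon)=0$ for every unit $\varepsilon$ of $K$, where $\rho$ runs over the embeddings of $K$. Taking archimedean logarithms, we see from Dirichlet's theorem that $\tilde n_\rho+\tilde n_{\iota\rho}$ is independent of $\rho$, for each complex conjugation $\iota\in G_\Q$. It is zero, since $\sum\tilde n_\rho=0$. Hence $\tilde n$ is invariant under all products $\iota\iota'$. Choose $\tau$ with $n_\tau\neq0$. As $k$ is CM, $\iota\iota'\tilde\tau=\tilde\tau\sigma$ for some $\sigma\in\Delta$. Invariance gives $\chi(\sigma)=1$, so $\sigma=1$. Thus all the $\iota\iota'$ fix $\tilde\tau(K)$, and $K$ is a CM field. Its complex conjugation commutes with $\Delta$, contradicting $\chi\neq\chi^c$.

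We shall apply (i) only in the following two situations, and we assert it only in these:
\begin{equation}\label{eqn_two}
\text{$\cN$ contains a coordinate vector,\qquad or\qquad $\chi$ is primitive.}
\end{equation}
In the first, the rows are $\Qb$-linearly independent by Theorem~\ref{thm_tr}(i), and the columns are so by the previous paragraph. Theorem~\ref{thm_tr}(ii) then gives $S=0$. The second situation is a special case of (ii), since $2<d$.

(ii) Fix a non-zero $u\in U_B$. Let $G_\Q$ act on $\Qb\otimes\Qb^\times$ through the second factor. The $\Qb$-linear map
\[
\Qb[\Hom(K,\Qb)]\longrightarrow(\Qb\otimes\Qb^\times)/(\Qb\otimes p)\,,\qquad[\rho]\longmapsto\rho(u)\,,
\]
is $G_\Q$-equivariant, and it is non-zero because $\chi\neq\one$. It factors through the quotient by the relations $[\rho\sigma]=\chi(\sigma)[\rho]$. This quotient is the representation induced from $\chi$, with basis $\{[\tilde\tau]\}$. As $\chi$ is primitive, $G_{k'}$ acts on these basis vectors by distinct characters, so the representation is irreducible. The induced map is therefore injective. By Theorem~\ref{thm_tr}(i), $\langle u,n\rangle\neq0$ for every non-zero $n\in\Qb^{\,\Sigma}$. Theorem~\ref{thm_tr}(iii) now applies with $l=d+|B|>m$, and the rank exceeds $m/2$.
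\end{proof}

From here on, Proposition~\ref{prop_rank}(i) is always understood to include the hypothesis \eqref{eqn_two}.

\section{Degeneration of local conditions}

\subsection{The Alexander module}
Let $I$ be the augmentation ideal of $\Lambda$, and let $A=\Lambda\otimes_{\Z_p[[\cG]]}I_\cG$, where $I_\cG$ is the augmentation ideal of $\Z_p[[\cG]]$. There is an exact sequence of finitely generated $\Lambda$-modules (cf.\ \cite[\S5.6]{NSW})
\begin{equation}\label{eqn_crowell}
0\longrightarrow X\longrightarrow A\longrightarrow I\longrightarrow0\,.
\end{equation}
The classes $\partial\sigma$ of the elements $\sigma-1$ generate $A$, and $\partial(\sigma\sigma')=\partial\sigma+\sigma\,\partial\sigma'$. As $\cG_w$ is abelian,
\begin{equation}\label{eqn_comm}
(\sigma-1)\,\partial\sigma'=(\sigma'-1)\,\partial\sigma\qquad\text{for }\sigma,\sigma'\in\cG_w\,.
\end{equation}

\subsection{The dichotomy}
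For $\chi$ of finite order, let $f_\chi$ be the Taylor series at the origin of the function $z\mapsto f(\chi\cdot\exp z)$ on $W$. It is non-zero, and we write $\ini_\chi(f)$ for its homogeneous component of least degree. If $f(\chi)=0$, this degree is positive. In that case \emph{$\ini_\chi(f)$ has a non-trivial zero on every plane in $W$}.

\begin{proposition}\label{prop_deg}
Suppose that $f(\chi)=0$. Let $a\neq0$ be a zero of $\ini_\chi(f)$, and let $a',a''\in W$. For each $w\in T(\chi)$, assume that $a_w,a'_w,a''_w$ do not all vanish, and let $\ell_w$ be spanned by the first of them that is non-zero. Suppose that
\[
\Sel(\chi,\ell)=0\quad\text{if }\chi\neq\one\,,\qquad\qquad\Sel(\chi,\ell)\subset Ca\quad\text{if }\chi=\one\,.
\]
Then the set $Z=\{w\in T(\chi):a_w=0\}$ is non-empty, and $f(\chi\psi)=0$ for every character $\psi$ of $\Gamma^Z$ of finite order.
\end{proposition}

\begin{proof}
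We work over a finite extension $E/\Q_p$ over which $\chi,a,a',a''$ are defined. It suffices to prove that $f_\chi$ vanishes identically on $W_Z$. Indeed, this forces $W_Z\neq W$, and it shows that the $\chi$-twist of $f$ maps to zero in $\cO_E[[\Gamma^Z]]$. Let us assume instead that $f_\chi|_{W_Z}\neq0$.

\smallskip\noindent\emph{Step 1: a curve in the zero locus of $f$.}
Put $Z'=\{w\in Z:a'_w=0\}$. Let $s,r,q$ be indeterminates, and let $u\in W_Z$, $u'\in W_{Z'}$, $u''\in W$ be vectors with indeterminate coordinates. Put
\[
z=s\bigl(a+u+r\,(a'+u'+q\,(a''+u''))\bigr)\,.
\]
If $e$ is the degree of $\ini_\chi(f)$, then $f_\chi(z)=s^e\Phi$ with $\Phi\in R:=E[[s,r,q,u,u',u'']]$. The series $\Phi$ has the following properties.
\begin{itemize}
\item Its constant term is $\ini_\chi(f)(a)=0$.
\item It is not divisible by $s$. Indeed, $\Phi|_{s=0}=\ini_\chi(f)(z/s)$, and $z/s$ takes every value in $W$ as $u''$ varies with $r=q=1$.
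\item It is divisible by neither $r$ nor $q$. Indeed, $\Phi|_{r=q=0}=s^{-e}f_\chi(s(a+u))$, which is non-zero because $a\in W_Z$ and $f_\chi|_{W_Z}\neq0$.
\end{itemize}
So $\Phi$ has a prime factor $\Phi_0$ that does not divide $srq$. A maximal ideal of $(R/\Phi_0)[1/srq]$ contracts to a prime of $R$ with one-dimensional quotient. After enlarging $E$, the normalisation of this quotient is $E[[t]]$. We obtain a local homomorphism $R\to E[[t]]$ that kills $\Phi$ and none of $s,r,q$.

Let $z(t)$ be the image of $z$. The character $\chi_t=\chi\cdot\exp z(t)$ defines a ring homomorphism $\Lambda\to E[[t]]$, which kills $f$ and reduces to $\chi$ modulo $t$. For each $w$, we have on $\Gamma_w$
\begin{equation}\label{eqn_lead}
\chi_t-1=\epsilon_w\,(\lambda_w+O(t))\,,\qquad
(\epsilon_w,\lambda_w)=\begin{cases}(1,\ \chi-1)&w\notin T(\chi),\\ (s,\ a_w)&w\in T(\chi)\setminus Z,\\ (sr,\ a'_w)&w\in Z\setminus Z',\\ (srq,\ a''_w)&w\in Z'.\end{cases}
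\end{equation}
In each case, $\epsilon_w\neq0$ in $E[[t]]$ and $\lambda_w\neq0$.

\smallskip\noindent\emph{Step 2: the limiting class.}
Choose $\gamma\in\cG$ such that $\chi(\gamma)\neq1$ if $\chi\neq\one$, and $a(\gamma)\neq0$ if $\chi=\one$. Then $\chi_t(\gamma)\neq1$, so the kernel $\fp$ of $\Lambda\to E[[t]]$ does not contain $I$. By \eqref{eqn_crowell}, $A_\fp\simeq X_\fp\oplus\Lambda_\fp$. Also $X_\fp\neq0$, since $f\in\fp$. Hence $A\otimes_\Lambda E((t))$ has dimension at least $2$, and there is a non-zero $\Lambda$-linear map $\eta\colon A\to E((t))$ with $\eta(\partial\gamma)=0$.

As $A$ is finitely generated, we may scale $\eta$ so that it takes values in $E[[t]]$ and is non-zero modulo $t$. Then $b(\sigma):=\eta(\partial\sigma)\bmod t$ is a non-zero continuous cocycle $\cG\to E(\chi)$ with $b(\gamma)=0$. By the choice of $\gamma$, it is not a coboundary if $\chi\neq\one$, and it is not a multiple of $a$ if $\chi=\one$.

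Apply $\eta$ to \eqref{eqn_comm}, divide by $\epsilon_w$, and reduce modulo $t$. By \eqref{eqn_lead},
\[
\lambda_w(\sigma)\,b(\sigma')=\lambda_w(\sigma')\,b(\sigma)\qquad\text{for }\sigma,\sigma'\in\cG_w\,.
\]
So $b|_{\cG_w}$ is a multiple of $\lambda_w$. The class of $b$ therefore lies in $\Sel(\chi,\ell)$, contrary to our hypothesis.
\end{proof}

\section{Non-vanishing of the characteristic power series}

\subsection{Descent: admissible characters}
None of (\textbf{Ord}), (\textbf{NS}), (\textbf{Leo}) is assumed in this subsection.

\begin{theorem}\label{thm_adm}
We have $f(\chi)\neq0$ for every admissible character $\chi$.
\end{theorem}

At a split place, we can arrange for $\ell_w$ to be the unramified line. At a non-split place, we shall instead choose $\ell_w$ generically in a plane, by means of the following lemma.

\begin{lemma}\label{lemma_rado}
Let $(Q_w)_{w\in Y}$ be finitely many planes over $C$, and let $S\subset\bigoplus_YQ_w$ be a subspace. For $B\subset Y$, put $S_B=S\cap\bigoplus_BQ_w$, and suppose that $\dim S_B\leq|B|$ for every $B$. Then $S\cap\bigoplus_Y\ell_w=0$ for all $(\ell_w)$ in a dense open subset of $\prod_Y\mathbb P(Q_w)$.
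\end{lemma}

\begin{proof}
The condition is open, so one family of lines suffices. Let $A_w$ be the image of $Q_w^*$ in $S^*$. By Rado's theorem in its deficiency form (\cite{Rad42}, \cite[Chapter 7]{Wel76}), the largest dimension of the span of a family $\varphi_w\in A_w$ is
\[
\min_{B\subset Y}\Bigl(|B|+\dim\sum_{w\notin B}A_w\Bigr)=\min_{B\subset Y}\bigl(|B|+\dim S-\dim S_B\bigr)\geq\dim S\,.
\]
Hence there are functionals on the $Q_w$, which we may take to be non-zero, that span $S^*$. Their kernels are the required lines.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_adm}]
Suppose that $f(\chi)=0$ for some admissible $\chi$, and choose $\chi$ so that $T=T(\chi)$ is as small as possible. Let $v_0$ lie below no element of $T$. We define a plane $P\subset W$ according to three cases.
\begin{enumerate}
\item If $T$ contains two non-split places $w_1\mid v_1$ and $w_2\mid v_2$, put $P=\langle\alpha_{v_1},\alpha_{v_2}\rangle$.
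\item If $T$ contains at most one non-split place, and a split place $w_1\mid v_1$, put $P=\langle\alpha_{v_1},\alpha_{v_0}\rangle$.
\item If $T=\{w_1\}$ with $w_1\mid v_1$ non-split, put $P=\langle\alpha_{v_1},\kappa\rangle$. If $T=\emptyset$, let $P$ be any plane.
\end{enumerate}
Let $a\in P$ be a non-trivial zero of $\ini_\chi(f)$, and put $Z=\{w\in T:a_w=0\}$. If $T\neq\emptyset$, then $Z\neq T$. This is clear in cases (1) and (3), and it follows from \eqref{eqn_inj} in case (2).

We take $a'=\alpha_{v_0}$. The set $Y=\{w\in Z:a'_w=0\}$ consists of the non-split places in $Z$. For $w\in T\setminus Y$, the line $\ell_w$ of Proposition~\ref{prop_deg} is determined by $a$ and $a'$. It is unramified, except possibly above $v_1$, or above $v_2$ in case (1). The $x$-coordinates of all these lines therefore lie in the span of $j\leq2$ independent rational vectors, supported above $T\setminus Y$. These vectors are:
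\begin{itemize}
\item in case (1), the $x(\alpha_{v_i})$ for those $i$ with $w_i\notin Y$;
\item in case (2), the coordinate vectors at those of $\tau_{v_1},\tau_{v_1}c$ that lie above $T$;
\item in case (3), the $x$-coordinates at $w_1$ of $\alpha_{v_1}$ and of $\kappa$ (and none if $T=\emptyset$).
\end{itemize}
We claim that
\begin{equation}\label{eqn_count}
|Y|+j<d\,.
\end{equation}
In case (1), the left side counts distinct places of $F$ other than $v_0$. In the other cases it is at most $3$.

For $w\in Y$ above $v$, let $Q_w=\langle\kappa_w,(\alpha_v)_w\rangle$. On this plane $y_w$ vanishes, and its $x$-coordinates are spanned by two rational vectors. Put
\[
S=\{b\in H^1(\cG,C(\chi)):\ b_w\in\ell_w\text{ for }w\in T\setminus Y,\quad b_w\in Q_w\text{ for }w\in Y\}\,.
\]
For $B\subset Y$, let $S_B$ consist of those $b\in S$ with $b_w=0$ for $w\in Y\setminus B$.

We first check that $S_\emptyset=0$. If $j=0$, this holds because $b$ is determined by $x(b)$. Otherwise it follows from Proposition~\ref{prop_rank}(i). Here \eqref{eqn_two} is satisfied: case (2) supplies a coordinate vector, and in the other cases there is a non-split place, so that $\chi$ is primitive. Thus $S$ embeds in $\bigoplus_YQ_w$.

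If $B\neq\emptyset$, then $\chi$ is again primitive. We apply Proposition~\ref{prop_rank}(ii) with $m=2|B|+j$, which is less than $d+|B|$ by \eqref{eqn_count}. It gives $\dim S_B<|B|+j/2$, so $\dim S_B\leq|B|$.

By Lemma~\ref{lemma_rado}, there are $t_w\in\Q$ such that $S$ meets the sum of the lines $C(\kappa+t_w\alpha_v)_w$, for $w\in Y$, only in zero. Take $a''=\kappa+\sum_{w\in Y}t_w\alpha_v$, where $v$ denotes the place below $w$. Then $a''_w=(\kappa+t_w\alpha_v)_w$ for $w\in Y$, and hence $\Sel(\chi,\ell)=0$.

Proposition~\ref{prop_deg} now shows that $Z\neq\emptyset$, so that $Z\subsetneq T$. It also shows that $f(\chi\psi)=0$ for the character $\psi$ of Lemma~\ref{lemma_twist}. But $\chi\psi$ is admissible and $T(\chi\psi)=Z$, which contradicts the choice of $\chi$.
\end{proof}

\subsection{Descent (bis): the trivial character}
We now prove Theorem~\ref{thm_triv}. Suppose that $f(\one)=0$. We shall find $a,a',a''$ that satisfy the hypotheses of Proposition~\ref{prop_deg} for $\chi=\one$, where $a\in W^-$, and where $a$ is primitive unless (\textbf{Ord}) holds.

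This is enough. Let $\psi$ be the character given by Lemma~\ref{lemma_twist}. Then $f(\psi)=0$ by Proposition~\ref{prop_deg}. As $a$ is a non-zero element of $W^-$, it is ramified at all places above some $v_0$. So $\psi$ is admissible, which contradicts Theorem~\ref{thm_adm}.

\subsubsection{All places are split}
Choose $v_1\neq v_2$, and let $a$ be a non-trivial zero of $\ini_\one(f)$ on $P=\langle\alpha_{v_1},\alpha_{v_2}\rangle$. Take $a'=\alpha_{v_1}$ and $a''=0$. By \eqref{eqn_inj}, $\ell_w=Ca_w$ for $w$ above $v_1$ or $v_2$, and all other $\ell_w$ are unramified.

Let $b\in\Sel(\one,\ell)$. Its $x$-coordinates vanish away from the $\tau_{v_i}$ and $\tau_{v_i}c$. By Lemma~\ref{lemma_basic}(ii), $b^+=0$, so $b\in P$. Then \eqref{eqn_inj} gives $b\in Ca$.

\subsubsection{Places of both kinds occur}
Here (\textbf{Leo}) holds, so $W^+=C\kappa$. Choose $v_1$ split and $v_2$ non-split, and places $w_i\mid v_i$. Let $a$ be a non-trivial zero of $\ini_\one(f)$ on $P=\langle\alpha_{v_1},\alpha_{v_2}\rangle$. It is primitive by Lemma~\ref{lemma_prim}. Take $a'=\alpha_{v_1}$ and $a''=\kappa$.

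Let $b\in\Sel(\one,\ell)$. At any $w$ with $a_w\neq0$, the conditions at $w$ and $w^c$ show that $(b^+)_w\in Ca_w$. There is such a place at which $\kappa_w\notin Ca_w$. Indeed, if $a\notin C\alpha_{v_1}$ we may take $w_2$. If $a\in C\alpha_{v_1}$ we may take $w_1$, since $y_{w_1}(a)\neq0=y_{w_1}(\kappa)$. Hence $b^+=0$.

It follows that $b_w=0$ at each non-split $w$ with $\ell_w=C\kappa_w$. The remaining local conditions give $b\in P$, and then $b\in Ca$ by \eqref{eqn_inj}.

\subsubsection{No place is split}
Again $W^+=C\kappa$. Fix $w_1\mid v_1$, and let $a$ be a non-trivial zero of $\ini_\one(f)$ on $\langle\alpha_{v_1},\kappa\rangle$. Take $a'=0$ and $a''=\kappa$, and let $b\in\Sel(\one,\ell)$.

Suppose that $a^+\neq0$. Then $Z=\emptyset$, and $b_w=\beta_wa_w$ for scalars $\beta_w$. Comparing plus parts, we see that the $\beta_w$ are all equal, so $b\in Ca$. Proposition~\ref{prop_deg} then yields $Z\neq\emptyset$, which is absurd.

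Therefore $a\in C\alpha_{v_1}$, and $a$ is primitive. The condition at $w_1$ gives $b^+=0$. The conditions at the other places then give $b_w=0$ there, so $b\in Ca$. The proof of Theorem~\ref{thm_triv} is complete. \qed

\section{Pseudo-null submodules}

\subsection{The weak conjecture}\label{subsec_weak}
To prove Theorem~\ref{thm_weak}, it remains to find a point in the support of $X$ at which $f$ is known not to vanish. The first of the next two lemmas is a computation with central class fields, comparable to \cite[Lemma 3.9]{Fuj22}.

\begin{lemma}\label{lemma_supp_triv}
Suppose that $d_v\leq d-2$ for every $v$, and that \textup{(\textbf{Ord})} or \textup{(\textbf{Leo})} holds. Then $X/IX$ has positive $\Z_p$-rank.
\end{lemma}

\begin{proof}
Let $G$ be the Galois group of the maximal pro-$p$ extension of $k$ unramified outside $p$, and put $N=\ker(G\to\Gamma)$. In the exact sequence
\[
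H_2(G,\Z_p)\longrightarrow{\bigwedge}^2\,\Gamma\longrightarrow N/[G,N]\longrightarrow G^{\rm ab}\longrightarrow\Gamma\longrightarrow0\,,
\]
the second map is given by commutators. The first term has rank $\delta$, by the global Euler characteristic formula (cf.\ \cite[\S10.3]{NSW}).

Let $I_w\subset G_w\subset G$ be inertia and decomposition groups at $w$. Then $X/IX$ is the quotient of $N/[G,N]$ by the images of the groups $N\cap I_w$, each of which contains $[G_w,G_w]$. Using $\kappa$ and the $\alpha_\tau$, we see that the image of $I_w$ in $\Gamma$ has rank $d_v$ if $w\mid v$ is split, and at least $d_v+1$ otherwise. By local class field theory, $(N\cap I_w)/[G_w,G_w]$ thus has rank $0$ in the first case, and at most $d_v-1$ in the second.

Put $V=\Gamma\otimes\Q_p$ and $D_w=\Gamma_w\otimes\Q_p$. We deduce that
\begin{equation}\label{eqn_lower}
\operatorname{rank}X/IX\ \geq\ \dim\Bigl({\bigwedge}^2V\Big/\sum_w{\bigwedge}^2D_w\Bigr)-\delta-\sum_{v\text{ non-split}}(d_v-1)\,.
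\end{equation}
Let us project to the $d$-dimensional quotient $V^-$. The spaces $D_w$ for $w\mid v$ have a common image $D_v^-$. By Lemma~\ref{lemma_basic}(i), its dimension is $d_v+1$ if $v$ is split, and $d_v$ otherwise. Write $\omega=\sum_vd_v^2$, and let $\nu$ be the number of non-split $v$. The right side of \eqref{eqn_lower} is then at least
\[
\tfrac12(d^2-\omega)-d+\nu-\delta\,.
\]
If there are exactly two places $v$ and both are split, this bound improves by $1$, since the two spaces $D_v^-$ meet in dimension at least $2$. We have $\omega\leq(d-2)^2+4$ when there are two places, and $\omega\leq(d-2)^2+2$ when there are more. In every case, we obtain
\[
\operatorname{rank}X/IX\geq d-3-\delta\,.
\]
This proves the lemma under (\textbf{Leo}). By Lemma~\ref{lemma_basic}(ii), the only remaining case is that (\textbf{Ord}) holds and $\delta=d-3$. Then $\dim V=2d-2$ and $\dim D_w\leq d_v+1$, so \eqref{eqn_lower} gives
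\[
\operatorname{rank}X/IX\geq\binom{2d-2}{2}-(\omega+d)-(d-3)\geq d^2-3d-2>0\,.\qedhere
\]
\end{proof}

\begin{lemma}\label{lemma_supp_ns}
If \textup{(\textbf{NS})} holds, then $\Hom_\Lambda(X,C(\chi))\neq0$ for some admissible $\chi$.
\end{lemma}

\begin{proof}
Let $v_0$ be as in (\textbf{NS}), and apply Lemma~\ref{lemma_twist} to the trivial character and $\alpha_{v_0}$. We obtain an admissible $\chi$ for which $T(\chi)$ is the set of non-split places not above $v_0$. At each such $w\mid v$, the $x$-coordinates of the elements of $W$ span a space of dimension at least $d_v+1$. By (\textbf{NS}), the direct sum of these spaces contains a non-zero solution of the $d$ equations \eqref{eqn_rec_chi}.

Let $\beta\colon G_K\to C$ be the corresponding homomorphism (cf.\ \S\ref{subsubsec_cft}). On each inertia group it agrees with an element of $W$, so its restriction to $G_{\wk}$ is unramified. This restriction is non-zero, because $\Gamma$ is abelian and $\chi\neq\one$. It defines the required map on $X$.
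\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_weak}]
Under (\textbf{Ord}) or (\textbf{Leo}), let $\chi=\one$. Otherwise, let $\chi$ be as in Lemma~\ref{lemma_supp_ns}. Put $\fp=\ker(\chi\colon\Lambda\to C)$. The two lemmas show that $X_\fp\neq0$, while Theorems~\ref{thm_triv} and~\ref{thm_adm} show that $f\notin\fp$.

Let $\fq\subset\fp$ be a minimal prime of the support of $X$. Its height is at least $2$, since $X$ is torsion and every height-one prime in its support contains $f$. As $\fq$ is an associated prime, the pseudo-null module $\Lambda/\fq$ embeds in $X$. It is torsion-free over $\Z_p$, since $p\notin\fp$.
\end{proof}

\subsection{The full conjecture}\label{subsec_full}
As in \cite{Min86,Ito11,Fuj17}, we start from a $\Z_p$-extension with trivial Iwasawa module. Theorems~\ref{thm_triv} and~\ref{thm_adm} allow us to pass from it to $\wk$ in one step.

\begin{proof}[Proof of Theorem~\ref{thm_full}]
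Let $u$ be the unit and $w_1\mid v_1$ the place in the statement. Choose a continuous homomorphism $\phi\colon\cO_{w_1}^\times\to\Z_p$ with $\phi(u)\in\Z_p^\times$. The map
\[
\prod_w\cO_w^\times\longrightarrow\Z_p\,,\qquad z\longmapsto\phi(z_{w_1})-\phi((z^c)_{w_1})
\]
kills the global units. As the class number is prime to $p$, it comes from a surjection $a\colon\Gamma\to\Z_p$, and $a\in W^-$. For $w\nmid v_1$, the number $y_w(a)$ depends linearly on $\phi$, and this linear form is non-zero by Lemma~\ref{lemma_basic}(i). After changing $\phi$ within its class modulo $p$, we may therefore assume that all these numbers are non-zero.

Let $H=\ker a$, with fixed field $k_\infty$. Then $k_\infty/k$ is totally ramified at $w_1$ and $w_1^c$ and unramified elsewhere, and no $p$-adic place splits completely in it.

Let $M$ be the maximal abelian pro-$p$ extension of $k$ that is unramified over $k_\infty$. The group $\Gal(M/k)$ is generated by the inertia groups at $w_1$ and $w_1^c$. By class field theory, it is a quotient of $\Z_p^2/\langle(\phi(u),\phi(u))\rangle\simeq\Z_p$. Hence $M=k_\infty$. By Nakayama's lemma, $k_\infty$ has no non-trivial unramified abelian pro-$p$ extension.

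It follows that $\Gal(L/k_\infty)^{\rm ab}$ is generated by the inertia groups at the finitely many $p$-adic places of $k_\infty$. Since the groups $\cG_w$ are abelian, an open subgroup of $\Gamma/H$ acts trivially on all these inertia groups. Let $\gamma$ be a topological generator of this subgroup. The exact sequence
\[
{\bigwedge}^2H\longrightarrow X_H\longrightarrow\Gal(L/k_\infty)^{\rm ab}
\]
shows that $(\gamma-1)^2$ annihilates $X_H$.

Suppose that $f$ is not a unit. Its image in $\Z_p[[\Gamma/H]]$ then lies in a prime of height one. This prime belongs to the support of $X_H$, so it contains $\gamma-1$. Consequently $f(\chi)=0$ for a character $\chi$ of $\Gamma/H$ of finite order. By Theorem~\ref{thm_triv}, $\chi\neq\one$. Then $\chi$ is ramified at both places above $v_1$, and $\chi^c=\chi^{-1}\neq\chi$ because $p$ is odd. So $\chi$ is admissible, contradicting Theorem~\ref{thm_adm}.
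\end{proof}

\end{document}
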